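# Bounded-traffic rewriting for words and terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define a strategy for left-linear term rewriting systems, called *bounded-traffic rewriting*, and prove that it effectively inverse-preserves recognizability. It strictly extends the bottom-up rewriting of Durand and Sénizergues and the bounded rewriting of Durand and Sylvestre. It also contains inverse match-bounded string rewriting.

For linear systems without variable left-hand sides the result is optimal. Every suffix-closed strategy that inverse-preserves recognizability independently of the labels of the symbols has bounded traffic, once useless steps are deleted. We deduce a characterization of the systems of this kind all of whose relabellings inverse-preserve recognizability. They form the union of a hierarchy of decidable classes.

## 1 Introduction

**General framework.** A rewriting system *inverse-preserves recognizability* if the ancestors of every recognizable set of terms form a recognizable set. Durand and Sénizergues [DS09] proved this property for a strategy rather than for a syntactic class. For every linear system and every $k$, the ancestors of a recognizable set by *bottom-up$(k)$* derivations are effectively recognizable.

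Their strategy was recast as *bounded* rewriting in [DSS10], and Durand and Sylvestre [DSy11] extended it to left-linear systems. To our knowledge this is the strongest result of its kind. The associated class $\mathsf{BO}$ contains the left-linear growing systems [NT02] and the inverses of the right-linear finite-path overlapping systems [TKS00].

For words there is a second line of results, on deleting and match-bounded systems [HW04, GHW04] and on related decompositions [CD11]. A common treatment of match-bounded and bottom-up systems is asked for in [DS09].

Bottom-up and bounded rewriting both give up the deep part of a term as soon as a rule is applied above it. We impose no direction on derivations and limit only the communication between the parts of a term. The symbols are stored on a tree of *sites*, and a rule can be applied once its left-hand side has been gathered on one site. Each site takes part in at most $k$ operations. For linear systems, we show that such a bound is also necessary.

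Bounding the information that crosses a boundary is the idea of Hennie's crossing sequences [Hen65]; see [DNP26] for a recent use of Hennie machines on trees. We also borrow biorthogonal closure from Girard's phase semantics [Gir87] and the uncrossing of minimum cuts from Gomory and Hu [GH61]. Our intersections of types play the role of the powerset construction of [NT02].

**Overview of the paper.** Section 2 fixes the notation. Section 3 defines $\mathsf{bt}(k)$ derivations and the class $\mathsf{BT}$, and shows that $\mathsf{BU}\cup\mathsf{BO}\subsetneq\mathsf{BT}$. Section 4 proves the main result, Theorem 4.1: $\mathsf{bt}(k)$ rewriting effectively inverse-preserves recognizability for every left-linear system. Section 5 proves the converse for linear systems (Theorem 5.1) and applies it to match-bounded rewriting. Section 6 gives the characterization and the decidable classes.

## 2 Preliminaries

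### 2.1 Terms and rewriting

Signatures and rewriting systems are finite. A rule $l\to r$ satisfies $\mathrm{Var}(r)\subseteq\mathrm{Var}(l)$, and $l$ may be a variable unless stated otherwise. In a step $C[l\sigma]\to C[r\sigma]$, the *pattern* is the displayed occurrence of the non-variable part of $l$. The step *consumes* the symbols of the pattern and *creates* those of $r$.

A *derivation* is a finite sequence of steps between ground terms, each step being given by a rule and a position. We write $(\to^*)[T]$ for the set of ancestors of $T$. Words are viewed as unary terms ending with a constant $\mathsf o$. Tree automata have no $\varepsilon$-transitions.

### 2.2 Graphs

Graphs are finite and undirected, and may have multiple edges. Let $\partial X$ be the number of edges leaving a set $X$ of vertices. Counting edges gives
$$\partial(X\cap Y)+\partial(X\cup Y)\le\partial X+\partial Y,\qquad \partial(X\setminus Y)+\partial(Y\setminus X)\le\partial X+\partial Y.\tag{1}$$

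We use two classical theorems.

*Menger's theorem.* For disjoint vertex sets $A,B$, the maximal number of edge-disjoint paths from $A$ to $B$ is the minimum of $\partial X$ over the sets $X$ that contain $A$ and avoid $B$.

*The Seymour–Thomas theorem* [ST93]. Suppose that cops are placed on and removed from vertices, while a visible robber runs at any speed along cop-free paths. If $n$ cops can always catch the robber, then the graph has a tree decomposition with bags of size at most $n$.

## 3 Bounded-traffic rewriting

Fix a left-linear system $(\mathcal R,\mathcal F)$.

### 3.1 Networks

We add two unary symbols: a root marker $\#$ and a *handle* $\iota$. The system $\hat{\mathcal R}$ consists of the rules of $\mathcal R$, with each rule $x\to r$ replaced by $\iota(x)\to r$, together with the *administrative* rules
$$\iota(x)\to x,\qquad f(x_1,\dots,x_m)\to\iota^{\epsilon_0}\big(f(\iota^{\epsilon_1}(x_1),\dots,\iota^{\epsilon_m}(x_m))\big).$$
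Here $f\in\mathcal F\cup\{\#,\iota\}$, each $\epsilon_i$ is $0$ or $1$, and $\epsilon_0=0$ if $f=\#$. The identity rules are among these.

Erasing $\#$ and $\iota$ projects a derivation of $\hat{\mathcal R}$ onto a derivation of $\mathcal R$. Let $\nu$ be the maximal arity in $\mathcal F\cup\{\#,\iota\}$, and $\rho$ the maximal size of a side of a rule of $\hat{\mathcal R}$.

**Definition 3.1.** Let $k\in\mathbb N$. A *network* consists of a finite tree $H$ of *sites*, a *credit* in $[0,k]$ for each site, and a ground term, each symbol of which is held by some site. There are two operations. Neither may make a credit negative.

- **Move.** A symbol passes from its site to a neighbouring site, which may be a new leaf created with credit $k$. Both sites pay one unit of credit.
- **Rewrite.** A site $v$ that holds the whole pattern of a rule $l\to r$ of $\hat{\mathcal R}$ pays one unit and applies the rule. It holds the created symbols.

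  The site chooses a set $Z\subseteq\mathrm{Var}(l)$ containing every variable that does not occur exactly once in $r$. If $r$ is a variable, we require $r\notin Z$. For each occurrence in $r$ of a variable $x\in Z$, a new copy of $H$, with its current credits, is glued to $H$ at $v$. This occurrence of $x\sigma$ is held by the copies of the sites that held $x\sigma$. All other surviving symbols stay where they are.

Thus a duplicated subterm is duplicated together with its sites, and each copy spends its own credits. Moves do not change the term.

**Lemma 3.2 (empty sites).** *Suppose that two networks agree on a common subtree that holds all their symbols. Then each can imitate the other, operation for operation, with the same rewriting steps.*

*Proof.* Maintain a common subtree that holds all symbols in the same way, and on which the imitator has at least as much credit. A move out of this subtree is imitated by a move to a new leaf, which joins the subtree. After a rewriting, take the union of the subtree and its copies. ∎

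We shall therefore add or discard empty leaves freely.

### 3.2 Bounded-traffic derivations and systems

The *initial network* $N_k(s)$ has the term $\#(s)$. Its tree of sites is the tree of positions of that term. Every site holds its own symbol and has credit $k$.

**Definition 3.3.** A derivation of $\mathcal R$ from $s$ to $t$ is $\mathsf{bt}(k)$ if it is the projection of a sequence of operations leading from $N_k(s)$ to a network with term $\#(t)$. We then write $s\to_k^*t$.

The system $\mathcal R$ is in $\mathsf{BT}(k)$ if $\to_k^*$ and $\to^*_{\mathcal R}$ coincide. We put $\mathsf{BT}=\bigcup_k\mathsf{BT}(k)$.

**Example 3.4.** Let $\mathcal R_1=\{\mathsf a(\mathsf b(x))\to\mathsf c(\mathsf a(x),\mathsf a(x))\}$. Perform each step on the site of its $\mathsf b$. This site receives one $\mathsf a$, rewrites once, and sends at most two $\mathsf a$'s to copies of the next site. Hence $\mathcal R_1\in\mathsf{BT}(4)$.

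Let $\mathcal R_2=\{\mathsf{ab}\to\mathsf{ca},\ \mathsf{dc}\to\mathsf c\}$. Perform each step on the site of its $\mathsf b$ or its $\mathsf d$. Such a site receives one letter, rewrites once and sends at most two letters. Any other site sends at most its own letter and relays at most one $\mathsf c$. Hence $\mathcal R_2\in\mathsf{BT}(4)$.

### 3.3 Bottom-up and bounded derivations

We compare our strategy with one that contains both earlier ones. Following [DSy11], add a binary symbol $E$ and the rules
$$\mathcal E=\{x\to E(x,x),\ E(x,y)\to x,\ E(x,y)\to y\}.$$

In a term over $\mathcal F\cup\{E\}$, some $\mathcal F$-symbols may be *frozen*. All $\mathcal F$-symbols below a frozen one are frozen. The *depth* of a symbol is the number of $\mathcal F$-symbols strictly above it. Fix $K\ge1$, and call a term *small* if all its unfrozen $\mathcal F$-symbols have depth less than $K$.

A *$K$-shallow* step $\Rightarrow$ is one of the following:

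- the freezing of a subterm;
- a step of $\mathcal E$;
- a step of $\mathcal R$ whose redex is small, with no frozen symbol in or above the pattern. The created symbols are unfrozen.

For $s,t\in\mathcal T(\mathcal F)$, we write $s\Rightarrow_K^*t$ if such steps lead from the unfrozen term $s$ to the frozen term $t$.

**Bounded rewriting.** A $k$-bounded derivation [DSS10, DSy11] is a derivation of $\mathcal R$, or of $\mathcal R\cup\mathcal E$ in the left-linear case. We use only its defining restriction: after each $\mathcal R$-step, the parts of the substitution of depth greater than $k$ take no further part in $\mathcal R$-steps. Freezing these parts just before the step gives a $(k+\rho+1)$-shallow derivation.

**Bottom-up rewriting.** In [DS09], initial and created symbols have mark $0$. A step raises each mark in $x\sigma$ to at least one plus the largest mark above $x$. In a $\mathsf{bu}(k)$ derivation the marks are at most $k$ and are non-decreasing along branches. Moreover, the root of each pattern and all symbols above each redex have mark $0$.

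Consider a symbol $\alpha$ of depth at least $k\rho$ in a non-erased $x\sigma$. After the step, the path from the root of $x\sigma$ to $\alpha$ has positive marks. It can therefore be consumed only from its upper end, at most $\rho$ symbols at a time. Each time this happens, the rest of the path is erased or its least mark increases. So at most $k\rho$ symbols of the path are consumed, and $\alpha$ is not among them. Freezing everything of depth at least $k\rho$ in each substitution thus gives a $(k+1)\rho$-shallow derivation.

**Proposition 3.5.** *From $\mathcal R$ and $K$ one can compute $k$ such that $s\Rightarrow_K^*t$ implies $s\to_k^*t$.*

*Proof.* The *alternatives* of $E(e_1,e_2)$ are those of $e_1$ and those of $e_2$. A term with root in $\mathcal F$ is its own only alternative. Let $\mathrm{Sel}(e)\subseteq\mathcal T(\mathcal F)$ be the set of terms obtained from $e$ by selecting one argument of each $E$.

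*Boxes.* A *box* is a network with a distinguished root site, whose term does not contain $\#$. Suppose that a box is attached by its root to a larger network, where it holds exactly one subterm. Its operations can then be performed there with the same effect, up to empty sites.

By induction on $e$, we say that a box $B$ *serves* a small term $e$ if:

- (S1) for each $t\in\mathrm{Sel}(e)$, $B$ can evolve into a box with term $t$;
- (S2) for each alternative $f(e_1,\dots,e_m)$ of $e$ with $f$ unfrozen, $B$ can evolve into a box with a term $f(u_1,\dots,u_m)$, whose root site holds $f$ and can pay one unit. After this payment, the box obtained by keeping only $u_i$ serves $e_i$, for each $i$.

A *relay* is an empty site with credit at least $2K$, added as a new root. A box that serves $e$ still serves $e$ behind a relay. Indeed, the relay pays two units to pass $f$ on, and then two units per level in the copy kept for each argument. There are at most $K$ levels.

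We use two procedures at a site $v$.

*Fetching.* Suppose that a box attached at $v$ serves a term with an unfrozen alternative $f(e_1,\dots,e_m)$. Apply (S2), move $f$ to $v$, and apply the identity rule to $f$ with all variables in $Z$. Now $v$ holds $f$, and its arguments are boxes attached at $v$ that serve $e_1,\dots,e_m$.

*Spreading.* Suppose that $v$ holds a connected part of the term, and that the subterms just below this part are boxes attached at $v$. Move the symbols of this part onto a new tree of sites of the same shape, attached at $v$. At each father of some of the boxes, apply the identity rule with the corresponding variables in $Z$. Each box is now attached to the site of its father, behind empty copies of $v$ and of new sites.

*Models.* In each case of the claim below, the explicit operations cost any site at most $b$ units, where $b$ depends only on $\rho$. Put $k=2b+2K$. We define *models* inductively.

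- (M1) Suppose that the root site has credit at least $k-b$ and holds only the top symbol $f$, and that the arguments are attached to it and are models of $e_1,\dots,e_m$. Then the box is a model of $f(e_1,\dots,e_m)$, with $f$ unfrozen.
- (M2) Suppose that the root site has credit at least $k-b$ and holds only a top handle, whose argument is an attached box serving $e$. Then the box is a model of $e$.
- (M3) A model of $e$ behind a relay is a model of $e$.

**Claim.** *If $B$ is a model of $e$ and $e\Rightarrow^*e'$ with $e'$ small, then $B$ serves $e'$.*

We argue by induction on the number $n$ of $\mathcal R$-steps, and then on the size of $e$. We may discard the relays at the root. Let $v$ be the root site. It suffices to serve each alternative $a'$ of $e'$.

Trace $a'$ backwards through the derivation. Either it lies in the contractum of an $\mathcal R$-step with only $E$'s above it, or its root comes from an alternative of $e$.

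*Case 1: it lies in such a contractum.* After inserting selection steps, we have
$$e\Rightarrow^*l\sigma\Rightarrow r\sigma\Rightarrow^*a',$$
where $l\sigma$ is small and both outer parts have fewer than $n$ steps of $\mathcal R$.

Insert a handle above the symbol held by $v$, and spread that symbol. Now $v$ holds a handle above a model of $e$. By induction, this model serves $l\sigma$. Fetch the symbols of $l$, or insert a second handle if $l$ is a variable. Then apply the rule.

Each occurrence of a variable $x$ in $r$ is now a box attached at $v$ that serves $x\sigma$. Insert a handle above each of these boxes, delete the top handle, and spread everything that $v$ holds. The site $v$ and its copies still have credit at least $2K$, so the result is a model of $r\sigma$. By induction it serves $a'$.

*Case 2: $a'=f(e'_1,\dots,e'_m)$ comes from an alternative $a=f(e_1,\dots,e_m)$ of $e$.* Then $e_i\Rightarrow^*e_i'$ with at most $n$ steps of $\mathcal R$.

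If $a$ is frozen, then $B$ is of kind (M2), $a'$ is frozen, and $\mathrm{Sel}(a')\subseteq\mathrm{Sel}(e)$. Delete the handle and use (S1).

If $a$ is unfrozen and $B$ is of kind (M2), fetch $f$, delete the handle, insert handles below $f$, and spread. This gives a model of $a$ of kind (M1), behind a relay.

It remains to treat a model of $a$ of kind (M1). By induction on size, its $i$-th argument serves $e'_i$. This gives (S1). It also gives (S2), since the root site can act as a relay after paying one unit. The claim is proved.

In $N_k(s)$, the box below $\#$ is a model of $s$. A frozen term is small, so the claim and (S1) give $s\to_k^*t$. ∎

**Corollary 3.6.** *We have $\mathsf{BU}\cup\mathsf{BO}\subsetneq\mathsf{BT}$. The inclusion is already strict for semi-Thue systems.*

*Proof.* The inclusion follows from Proposition 3.5. For $\mathcal R_2$ and $n>K$, consider a $K$-shallow derivation from $\mathsf{ab}^n\mathsf o$. Ignoring $E$, every branch of every term reads $\mathsf c^j\mathsf{ab}^{n-j}\mathsf o$. The last $\mathsf b$ must be frozen when $j$ becomes $1$, so $j$ never reaches $n$. Yet $\mathsf{ab}^n\mathsf o\to^*\mathsf c^n\mathsf{ao}$. ∎

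The same argument applies to $\mathcal R_1$. The inverse of $\mathcal R_2$ is not match-bounded either, since it contains $\mathsf c\to\mathsf{dc}$.

## 4 Inverse-preservation of recognizability

**Theorem 4.1.** *Let $\mathcal R$ be a left-linear system, $T$ a recognizable set of terms and $k\ge0$. Then $(\to_k^*)[T]$ is recognizable. An automaton for it can be computed from $\mathcal R$, $k$ and an automaton for $T$.*

**Corollary 4.2.** *Every system in $\mathsf{BT}$ effectively inverse-preserves recognizability.*

Fix an automaton $\mathcal A$ for $T$, with set of states $Q$. We shall describe each side of an edge of a network by one of finitely many types. The types that fit together around a site are then computed by saturation.

### 4.1 Nets and branches

Give a name to every edge of the term. Each symbol then becomes an *atom*, of the form $f(y_1,\dots,y_m)\to y_0$ or $\#(y)$.

A *net* is a tree of sites, each with a credit in $[0,k]$ and a finite multiset of atoms. The atoms need not form a term. Nets are considered up to renaming. Moves are defined as before.

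To rewrite, a site $v$ must hold atoms that spell $l$. They have a top name $y_0$ (absent if the root of $l$ is $\#$), a name $y_x$ for each variable $x$, and inner names that occur nowhere else. One chooses a colouring of all names except the inner ones by $\{0\}\cup Z$, such that:

- every atom outside the pattern is monochrome;
- $y_x$ has colour $x$ for $x\in Z$;
- $y_0$ and the other $y_x$ have colour $0$.

The pattern is replaced by atoms that spell $r$. If $r$ is a variable $x$, the names $y_0$ and $y_x$ are identified instead. The atoms of colour $x$ are treated as $x\sigma$ is in Definition 3.1, with fresh names in each copy.

When the atoms form a term, the colouring is forced by connectivity, and this is exactly Definition 3.1. Lemma 3.2 holds for nets, with the same proof.

A *valuation* maps names to states so that every atom becomes a transition of $\mathcal A$, or becomes $\#(q)$ with $q$ final. A net is *winning* if some sequence of operations leads to a net that has a valuation. Since $\mathcal A$ has no transition for $\iota$,
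$$s\in(\to_k^*)[T]\iff N_k(s)\text{ is winning}.\tag{2}$$

A *branch* of arity $m$ is a net with a root site and a tuple of $m$ distinct names, its *ports*. Its other names are *private*, and are made fresh whenever branches are combined.

For branches of the same arity, we write $B\perp B'$ if joining their roots by an edge and identifying their ports gives a winning net. For a set $G$ of branches, let
$$G^\perp=\{B'\mid B\perp B'\text{ for all }B\in G\}.$$
Then $G\subseteq G^{\perp\perp}$ and $G^{\perp\perp\perp}=G^\perp$. The sets $G^\perp$ are called *closed*. Intersections of closed sets are closed. By Lemma 3.2, membership in a closed set is unaffected by adding or deleting empty leaves other than the root.

### 4.2 Types

A *division* $\delta$ is a colouring of names, together with at most one pair of names of the same colour that are to be identified.

Let $\bar y$ be a tuple of distinct names and $i$ a colour present in it. We write $\bar y^i$ for the subtuple of colour $i$ after the identification. If both identified names occur in $\bar y$, both are dropped. We call $\delta$ *trivial* on $\bar y$ if exactly one colour is present and nothing is dropped. Otherwise every $\bar y^i$ is shorter than $\bar y$.

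A branch $B$ with ports $\bar y$ *splits* into $(B^i)_i$ if the colouring of $\bar y$ extends to all names of $B$, without new colours, so that all atoms are monochrome. Here $B^i$ has the sites and credits of $B$, the atoms of colour $i$ after the identification, and the ports $\bar y^i$.

Put $M=1+(\nu+1)k$. We define the types of *rank* $(h,m)$, for $h\le k$ and $m\le M$, by lexicographic induction. Such a type $X$ denotes a closed set $[\![X]\!]$ of branches of arity $m$.

A *prime* type $P$ comes with a set $G$ of *generators*, and $[\![P]\!]=G^{\perp\perp}$. There are three kinds of prime types, taken up to renaming. In each, $\bar y$ has length $m$.

1. $\langle\bar q\rangle$, for $\bar q\in Q^m$. The generators are the branches that have a valuation sending the ports to $\bar q$.
2. $\mathrm{give}(\bar y,\alpha,\bar y',X)$. Here $\alpha$ is an atom, $\bar y'$ lists the symmetric difference of the names of $\bar y$ and those of $\alpha$, and $X$ has rank $(h',|\bar y'|)$ with $h'<h$. A generator is obtained from a branch of $[\![X]\!]$ with ports $\bar y'$ and root credit less than $k$. One adds $\alpha$ and one unit of credit to the root, and takes $\bar y$ as the ports.
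3. $\mathrm{div}(\delta,(X^i)_i)$. Here $\delta$ is a non-trivial division of $\bar y$, the index $i$ ranges over the colours present, and $X^i$ has rank $(h,|\bar y^i|)$. The generators are the branches that split into $(B^i)_i$ with $B^i\in[\![X^i]\!]$ for all $i$.

If $\delta$ is trivial on $\bar y$, we let $\mathrm{div}(\delta,X)$ stand for $X$, and regard all elements of $[\![X]\!]$ as its generators.

A *conjunction* of rank $(h,m)$ is a set of prime types $P$ of this rank and of formal duals $P^\perp$. It denotes the intersection of their denotations. The empty conjunction denotes all branches of arity $m$.

A *type* is a conjunction or the formal dual of a conjunction. Duals are interpreted by $[\![X^\perp]\!]=[\![X]\!]^\perp$. We identify $X^{\perp\perp}$ with $X$, $P$ with $\{P\}$, and $P^\perp$ with $\{P^\perp\}$.

By induction, the types of each rank form a finite computable set. Every type of rank $(h,m)$ also has rank $(h',m)$ for $h\le h'\le k$.

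### 4.3 Judgments

An *item* is an atom or a *slot* $X[\bar y]$, where $\bar y$ has the arity of the type $X$. A *judgment* $(c;\Phi)$ consists of a credit $c\le k$ and a multiset $\Phi$ of at most $(\nu+3)(\rho+1)^k$ items. Every name of $\Phi$ must occur exactly twice, in two different items. Up to renaming, there are finitely many judgments.

An *instance* of $(c;\Phi)$ consists of a site with credit $c$ that holds the atoms of $\Phi$. For each slot $X[\bar y]$, a branch of $[\![X]\!]$ with ports $\bar y$ is attached to this site. The judgment is *valid* if all its instances are winning.

Filling all slots except one, say $X[\bar y]$, gives a branch with ports $\bar y$. Validity means that all these branches lie in $[\![X]\!]^\perp$. This has two consequences.

- (F1) To prove validity, it suffices to fill slots with generators. This follows slot by slot from $G^\perp=(G^{\perp\perp})^\perp$.
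- (F2) A judgment with a slot $X^\perp[\bar y]$ is valid if and only if every filling of the other slots gives a branch of $[\![X]\!]$.

A judgment is *derivable* if it can be obtained by the following rules, in which all premises and conclusions must be judgments.

**(A)** Infer $(c;\Phi)$ if each slot has the form $\langle\bar q\rangle[\bar y]$, except at most one of the form $\langle\bar q\rangle^\perp[\bar y]$, and some valuation of the atoms sends each $\bar y$ to its $\bar q$.

**(W)** For conjunctions $X\subseteq X'$, from $(c;\Phi,X[\bar y])$ infer $(c;\Phi,X'[\bar y])$.

**(C)** For conjunctions $X_1,\dots,X_n$ with $n\ge0$, from all the $(c;\Phi,X_j^\perp[\bar y])$ infer $(c;\Phi,(\bigcup_jX_j)^\perp[\bar y])$.

**(N)** For $X$ of arity $0$, from $(c;\Phi,X[\,])$ and $(k;X^\perp[\,])$ infer $(c;\Phi)$.

In the next two rules, $P=\mathrm{give}(\bar y,\alpha,\bar y',X)$.

**(G)** From $(c-1;\Phi,X^\perp[\bar y'])$ infer $(c;\Phi,\alpha,P^\perp[\bar y])$.

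**(T)** From $(c-1;\Phi,\alpha,X[\bar y'])$ infer $(c;\Phi,P[\bar y])$.

We say that $\delta$ *divides* $\Phi$ if every atom is monochrome and every slot has the form $\mathrm{div}(\delta,(X^i)_i)[\bar y]$, with $\delta$ restricted to $\bar y$. Then $\Phi^i$ consists of the atoms of colour $i$ and the slots $X^i[\bar y^i]$ for which $i$ is present in $\bar y$, after the identification.

**(D)** Suppose that $\delta$ divides $\Phi$. Suppose also that all colours of $\Phi$ are present in $\bar y$, as are both identified names if there are any. From the judgments $(c;\Phi^i,(X^i)^\perp[\bar y^i])$, one for each colour of $\bar y$, infer $(c;\Phi,\mathrm{div}(\delta,(X^i)_i)^\perp[\bar y])$.

**(R)** Let the atoms $\Lambda$ spell $l$, and let $\delta$ be the colouring and identification of a rewriting by $l\to r$, as in §4.1. Suppose that $\delta$ divides $\Phi$. Let $\Phi'$ consist of the atoms of $r$, of $\Phi^0$, and of a renamed copy of $\Phi^x$ connected to each occurrence in $r$ of each $x\in Z$. From $(c-1;\Phi')$ infer $(c;\Lambda,\Phi)$.

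All side conditions are decidable. Hence the set of derivable judgments is computable by saturation.

**Lemma 4.3 (soundness).** *Every derivable judgment is valid.*

*Proof.* We check that each rule preserves validity.

(A) Fill the slots $\langle\bar q\rangle$ with generators. The valuations combine. We obtain a net with a valuation or, if there is a dual slot, a generator of the corresponding type. Apply (F1) and (F2).

(W) We have $[\![X']\!]\subseteq[\![X]\!]$.

(C) This is immediate from (F2).

(N) By (F2), an empty site with credit $k$ lies in $[\![X]\!]$. So every instance of the conclusion is winning once an empty leaf is added. Apply Lemma 3.2.

(G) By (F2), filling the slots of $\Phi$ in the premise gives a branch of $[\![X]\!]$. The same filling in the conclusion therefore gives a generator of $P$.

(T) Fill the slot $P$ with a generator and move $\alpha$ to the central site. The result is an instance of the premise.

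(D) Fill the slots of $\Phi$ with generators. Their colourings combine, so the resulting branch $B$ splits into $(B^i)_i$. Up to empty sites, $B^i$ is a filling of $\Phi^i$. By the premises and (F2), $B^i\in[\![X^i]\!]$. Thus $B$ is a generator of $\mathrm{div}(\delta,(X^i)_i)$.

(R) Fill the slots with generators. The combined colouring allows the central site to rewrite. Up to empty sites, the result is an instance of the premise. ∎

### 4.4 Typing a winning network

The *ports* of an edge $e$ of a network are the names that occur on both sides of it. Let $m(e)$ be their number, and let $h(e)$ be the smaller credit of the two ends of $e$.

A *typing* assigns mutually dual types of rank $(h(e),m(e))$ to the two sides of each edge $e$. The side that does not hold $\#$ must receive a conjunction. The *judgment of a site* consists of its credit, its atoms, and one slot for each incident edge. This slot carries the ports of the edge and the type of its other side. The typing is *correct* if the judgments of all sites are derivable.

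**Lemma 4.4 (completeness).** *If $N_k(s)$ is winning, then it has a correct typing.*

*Proof.* Take a winning sequence of operations. By Lemma 3.2, we may assume that after each rewriting at a site $v$, all empty branches pointing away from $v$ are deleted. We regard the creation of a leaf as a separate stage, just before the move to it. We order the ports of each edge, and let the images of the edge under a rewriting inherit this order.

*Bounds.* A move across $e$ lowers $h(e)$ by one and raises $m(e)$ by at most $\nu+1$. No other operation raises either number, for $e$ or for its copies. Hence
$$m(e)\le1+(\nu+1)(k-h(e))\le M.$$

Let $n$ be the number of atoms and edges at a site. Initially $n\le\nu+2$. Only an operation paid for by this site can increase $n$, and it multiplies $n+1$ by at most $\rho+1$. A copy of a site inherits its credit and has no larger $n$. So the size bound on judgments is respected.

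*The last network.* Choose a valuation and a site. Give each side pointing away from this site the type $\langle\bar q\rangle$, where $\bar q$ lists the states of its ports. This typing is correct by (A).

We now go backwards through the sequence.

*Creation of a leaf.* Apply (N).

*Move of $\alpha$ from $v$ to $w$.* Let $\bar y$ and $\bar y'$ be the ports of the edge $vw$ before and after the move. Let $X$ be the type of the side of $v$ after the move. Before the move, give this side the type $\mathrm{give}(\bar y,\alpha,\bar y',X)$, and keep the types of the other edges. The new type has the required rank, and both it and its dual are conjunctions. Apply (G) at $v$ and (T) at $w$.

*Rewriting at $v$.* Let $\delta$ be its division. Call the side of an edge $e$ that does not contain $v$ its *far side*. The atoms of colour $i$ are connected to the pattern through names of colour $i$. So the far side holds an atom of colour $i$ exactly when $e$ has a port of colour $i$.

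For each such colour we define a type $X_e^i$.

- For $i=0$, the edge survives. Let $X_e^0$ be the type of its far side after the step.
- For $i=x\in Z$, the edge has one copy for each occurrence of $x$ in $r$. The far sides of these copies do not hold $\#$, so their types are conjunctions. Let $X_e^x$ be their union.

Give the far side of $e$ the type $\mathrm{div}(\delta,(X_e^i)_i)$, which has rank $(h(e),m(e))$.

The condition on $\#$ is met. If $\delta$ is non-trivial on the ports, the type is prime. If it is trivial with colour $0$, the types and the side holding $\#$ are unchanged. If it is trivial with colour $x$, the far side does not hold $\#$ and receives a conjunction.

Let $w\neq v$, and let $e$ be the edge from $w$ towards $v$. All colours occurring at $w$ are present on $e$. If both identified names occur at $w$, then both are ports of $e$, because both occur at $v$. Otherwise the identification is merely a renaming at $w$.

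We derive the judgment of $w$ by (D). The premise for colour $0$ is the judgment of $w$ after the step. The premise for a colour $x$ comes from the judgments of the copies of $w$: apply (W) to the slots pointing away from $v$, and then apply (C). This includes the case of an erased variable, where (C) has no premise.

At $v$, apply (W) to the slots of the copied edges, and then apply (R). ∎

### 4.5 The automaton

*Proof of Theorem 4.1.* The states of the automaton $\mathcal B$ are the types of arity $1$. It has the transition $f(X_1,\dots,X_m)\to X$ whenever
$$\big(k;\ f(y_1,\dots,y_m)\to y_0,\ X_1[y_1],\dots,X_m[y_m],\ X^\perp[y_0]\big)$$
is derivable. A state $X$ is final whenever $(k;\#(y),X[y])$ is derivable. This automaton is computable.

Suppose that $\mathcal B$ reaches $X$ on a subterm $u$ of $s$. By Lemma 4.3, (F2) and induction on $u$, the branch of $N_k(s)$ that holds $u$ lies in $[\![X]\!]$. So if $\mathcal B$ accepts $s$, then $N_k(s)$ is winning.

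Conversely, if $N_k(s)$ is winning, the typing given by Lemma 4.4 is an accepting run of $\mathcal B$ on $s$. By (2), $\mathcal B$ recognizes $(\to_k^*)[T]$. ∎

**Complexity.** If $\mathcal R$ is linear, Lemma 4.4 uses only conjunctions with at most one element. For fixed $\mathcal R$ and $k$, induction on the rank shows that there are polynomially many such types in $|Q|$. The construction then takes time polynomial in the size of $\mathcal A$. For duplicating systems, our bound is a tower of exponentials whose height depends on $k$ and $\nu$.

## 5 A converse for linear systems

In Sections 5 and 6, $\mathcal R$ is linear and none of its left-hand sides is a variable.

### 5.1 Live steps and relabellings

Let $D:s_0\to\dots\to s_n$ be a derivation. We define *live* positions backwards; the other positions are *dead*. All positions of $s_n$ are live. For a step $s_i=C[l\sigma]_u\to s_{i+1}$, the positions of $s_i$ are classified as follows.

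- A position not strictly below $u$ has the same status as in $s_{i+1}$.
- A position of the pattern has the status of $u$.
- A position in $x\sigma$ is live if it has a residual in $s_{i+1}$ and this residual is live.

The step is live if $u$ is live.

The live positions of each term are closed under prefixes. The status of a symbol, and that of each of its argument positions, do not change while the symbol exists.

Deleting the dead steps leaves a derivation $D^\circ$ from $s_0$ to $s_n$. Indeed, by induction its terms agree with those of $D$ at all live positions.

A *relabelling* of $\mathcal R$ is a system $(\mathcal R',\mathcal F')$ with an arity-preserving map $\mathcal F'\to\mathcal F$ that sends each rule of $\mathcal R'$ to a rule of $\mathcal R$. A set $\mathcal D$ of derivations of $\mathcal R$ defines a strategy for every relabelling: allow the derivations whose image lies in $\mathcal D$. Let $\mathcal D[T']$ be the set of ancestors of $T'$ under this strategy.

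**Theorem 5.1.** *Let $\mathcal D$ be a set of derivations of $\mathcal R$ that is closed under suffixes. The following are equivalent.*

1. *There is $k$ such that $D^\circ$ is $\mathsf{bt}(k)$ for all $D\in\mathcal D$.*
2. *For every relabelling $\mathcal R'$ and every recognizable $T'$, there is a recognizable $L$ with*
$$\mathcal D[T']\subseteq L\subseteq(\to^*_{\mathcal R'})[T'].$$

In particular, condition 1 holds whenever the strategy inverse-preserves recognizability for all relabellings.

### 5.2 Width and charges

For each $i$ we define a graph $G_i$. Its vertices are the live positions of $s_i$, called *sources*, and the live steps after $s_i$. Each symbol consumed by one of these steps gives an edge. This edge joins the step to the symbol's position in $s_i$ or, if the symbol appears later, to the step that created it. Sources have degree at most $1$, and steps have degree at most $2\rho$.

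For a source $p$, let $w_i(p)$ be the minimum of $\partial X$ over the sets $X$ whose sources are exactly those at or below $p$. The *width* of $D$ is the maximum of all the $w_i(p)$.

A single relabelling $\mathcal R^\pm$ detects width. For $f$ of arity $m$, it has a symbol $f^\bot$ and symbols $f^{z,J}$, with *charge* $z\in\{-1,0,1\}$ and $J\subseteq\{1,\dots,m\}$. Terms take *values* in $\mathbb Z\cup\{\bot\}$, where $\bot$ is absorbing for addition:
$$f^\bot(a_1,\dots,a_m)=\bot,\qquad f^{z,J}(a_1,\dots,a_m)=z+\sum_{j\in J}a_j.$$
A position is *counted* if the path to it goes only through symbols $f^{z,J}$ and through arguments in their sets $J$.

The value of a linear term is either constantly $\bot$, or an integer plus the sum of its counted variables. The rules of $\mathcal R^\pm$ are the labelled versions $l'\to r'$ of rules of $\mathcal R$ in which $l'$ is constantly $\bot$ or has the same value expression as $r'$. Thus
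$$s\to_{\mathcal R^\pm}s'\quad\Longrightarrow\quad \mathrm{val}(s)\in\{\mathrm{val}(s'),\bot\}.\tag{3}$$

Let $T^\pm$ be the recognizable set of terms in which every symbol has charge $0$ and $J=\{1,\dots,m\}$. By (3), all its ancestors have value $0$ or $\bot$.

**Lemma 5.2.** *Let $p$ be a live position of $s_0$. Then $D$ is the image of a derivation of $\mathcal R^\pm$ that ends in $T^\pm$ and starts from a term of value $0$, in which $p$ is counted and carries a subterm of value $w_0(p)$.*

*Proof.* By Menger's theorem, $G_0$ has $w_0(p)$ edge-disjoint paths from the sources at or below $p$ to the other sources. Give a live symbol the charge $1$ if a path crosses its edge forwards in time, $-1$ if a path crosses it backwards, and $0$ otherwise. Let $J$ be the set of its live arguments. Label the dead symbols by $\bot$.

In a dead step, the left-hand side is constantly $\bot$. In a live step, both sides count exactly the live variables, and their total charges agree by conservation of flow. So all the labelled rules belong to $\mathcal R^\pm$, and the last term lies in $T^\pm$.

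In the first term, each path contributes $1$ at or below $p$ and $-1$ elsewhere. ∎

**Lemma 5.3.** *Let $L$ be a recognizable set of ancestors of $T^\pm$. The counted subterms of the terms of value $0$ in $L$ take only finitely many values.*

*Proof.* Let $C[u]$ and $C'[u']$ be terms of value $0$ in $L$, with counted holes. Suppose that $u$ and $u'$ reach the same state of a deterministic automaton for $L$. Then $C[u']\in L$, and its value is the integer $\mathrm{val}(u')-\mathrm{val}(u)$. This integer must be $0$. ∎

### 5.3 From width to traffic

**Lemma 5.4.** *Suppose that $D$ has width at most $w$, and put $\gamma=(\nu+1)w+1$. Then $D^\circ$ is $\mathsf{bt}(k)$ for*
$$k=(\nu+3)(6\rho+1)\gamma+1.$$
*No administrative step and no copying of sites is needed.*

*Proof.* **Step 1: nested cuts.** Fix $i$. Let $M_p$ be the smallest set that attains $w_i(p)$. It exists by the first inequality of (1).

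If $p'$ is below $p$, the same inequality shows that $M_p\cap M_{p'}$ attains $w_i(p')$. Hence $M_{p'}\subseteq M_p$. If $p$ and $p'$ are incomparable, the second inequality shows that $M_p\setminus M_{p'}$ attains $w_i(p)$. Hence $M_p$ and $M_{p'}$ are disjoint.

Every step consumes a symbol, so every vertex is connected to a source. Thus $M_\varepsilon$ is the whole of $G_i$.

Let $P^i_p$ be $M_p$ minus the sets $M_{p'}$ of the live sons $p'$ of $p$. These *parts* partition $G_i$. Each has exactly one source and satisfies $\partial P_p^i\le(\nu+1)w$. Consequently, at most $\gamma$ edges of $G_0$ leave the set of steps of $P_p^i$.

**Step 2: a tree decomposition.** Let $S$ be the subgraph of $G_0$ induced by the steps. We show that $3\gamma$ cops catch a robber in $S$. To *guard* a set is to occupy the inner ends of the edges leaving it. The robber can neither enter nor leave a guarded set.

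The invariant at stage $i$ is that the robber lies in a set $X$ of steps after $s_i$, guarded by at most $\gamma$ cops. At stage $0$ we take all of $S$.

Place a cop on the step $s_i\to s_{i+1}$, if it is live. The robber can now use only edges of $G_{i+1}$. We descend in $s_{i+1}$ from the root, using the sets $M_p$ of $G_{i+1}$.

Suppose that the robber is in $M_p$, which is guarded with respect to these edges. Guard also the sets $M_{p'}$ of the sons of $p$. If the robber is in one of them, keep its guard, release the other guards of the descent, and continue. Otherwise he is confined to $P_p^{i+1}$. Guard the steps of this part in $S$, and release all other cops. This establishes the invariant at stage $i+1$.

We use at most $\gamma+1+(\nu+1)w+\gamma=3\gamma$ cops. At stage $n$ no step remains, so the robber has been caught. By the Seymour–Thomas theorem, $S$ has a tree decomposition with bags of size at most $3\gamma$.

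For each step, attach a new leaf whose bag contains it. Then split nodes to obtain a tree $\Theta$ of degree at most $3$. If an edge of $\Theta$ separates the leaves of two adjacent steps, one of these steps lies in the bags at both ends of that edge. So each edge of $\Theta$ separates the ends of at most $6\rho\gamma$ edges of $S$.

**Step 3: the operations.** In $N_k(s_0)$, attach an empty copy $\Theta_p$ of $\Theta$ to each live position $p$, as Lemma 3.2 allows. Perform each step of $P_p^0$ on its leaf in $\Theta_p$, with $Z$ the set of erased variables. Just before the step, move the symbols of its pattern there along shortest paths.

The edge above $p$ carries $\partial M_p\le w$ symbols. An edge of $\Theta_p$, or the edge that attaches $\Theta_p$, carries at most $6\rho\gamma+\gamma$ symbols. Every site has at most $\nu+3$ neighbours and rewrites at most once. So no site pays more than $k$ units. ∎

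*Proof of Theorem 5.1.* Assume condition 1. Neither liveness nor the cost of operations depends on labels. So if $D'$ has its image in $\mathcal D$, then $D'^\circ$ is $\mathsf{bt}(k)$ for $\mathcal R'$. By Theorem 4.1, the set $L=(\to_k^*)[T']$ is as required.

Assume condition 2, and apply it to $\mathcal R^\pm$ and $T^\pm$. Apply Lemma 5.2 to all suffixes of derivations in $\mathcal D$. The resulting initial terms belong to $L$. By Lemma 5.3, the derivations in $\mathcal D$ have bounded width. Lemma 5.4 gives condition 1. ∎

### 5.4 Match-bounded rewriting

Let $S$ be a semi-Thue system with non-empty left-hand sides. In a derivation of $S$, the initial letters have *height* $0$. A created letter has height one plus the least height among the consumed letters. For each $h$, the words reachable from a regular language by derivations with heights at most $h$ form a regular language [GHW04, HW04].

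**Corollary 5.5.** *For all $S$ and $h$ there is $k$ such that every derivation of $S$ with heights at most $h$, read backwards, is $\mathsf{bt}(k)$ for $S^{-1}$. In particular, the inverse of every match-bounded system is in $\mathsf{BT}$.*

*Proof.* Suppose first that no right-hand side of $S$ is empty. The reversed derivations form a suffix-closed set, and all their steps are live. Heights do not depend on labels, so the quoted result gives condition 2 of Theorem 5.1.

In general, add a letter $\circ$. Replace each rule $u\to v$ with $v\ne\varepsilon$ by the rules $u'\to v$, where $u'$ is $u$ with at most one $\circ$ inserted between any two consecutive letters. Replace $u\to\varepsilon$ by the rules $u'\to\circ$, where a $\circ$ may also be added at each end of $u'$.

Every derivation with heights at most $h$ lifts to the new system, with no two adjacent $\circ$'s and with heights at most $h+1$. By the first case, the reversed lifts are realized by the operations of Lemma 5.4, with bounded credit.

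Now read $\circ$ as a handle. Each reversed new step consists of one step of $S^{-1}$ and boundedly many administrative steps, all on the same site. Each $\circ$ of the initial word is inserted by the site of its father, which then also plays the role of the site of that $\circ$. The credits needed remain bounded. ∎

## 6 Strongly bounded-traffic systems

The *spread* of a labelled term of value $0$ is the largest absolute value of one of its counted subterms.

**Definition 6.1.** The system $\mathcal R$ is in $\mathsf{SBT}(w)$ if every $\mathcal R^\pm$-ancestor of $T^\pm$ of value $0$ has spread at most $w$. We put $\mathsf{SBT}=\bigcup_w\mathsf{SBT}(w)$.

**Theorem 6.2.** *The following are equivalent.*

1. *$\mathcal R\in\mathsf{SBT}$.*
2. *The derivations of $\mathcal R$ have bounded width.*
3. *Every relabelling of $\mathcal R$ is in $\mathsf{BT}$.*
4. *Every relabelling of $\mathcal R$ inverse-preserves recognizability.*
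5. *The single set $(\to^*_{\mathcal R^\pm})[T^\pm]$ is recognizable.*

*Proof.* Lemma 5.2 gives $1\Rightarrow2$, Lemma 5.4 gives $2\Rightarrow3$, and Corollary 4.2 gives $3\Rightarrow4$. Condition 5 is a special case of 4. Lemma 5.3 gives $5\Rightarrow1$. ∎

**Proposition 6.3.** *Given $\mathcal R$ and $w$, it is decidable whether $\mathcal R\in\mathsf{SBT}(w)$.*

*Proof.* Put $w'=\rho(w+1)$. Consider a step $s\to s'$ of $\mathcal R^\pm$ between terms of value $0$, where $s'$ has spread at most $w$. We first show that $s$ has spread at most $w'$.

If the redex is not counted, the two spreads are equal. If it is counted, both sides of the rule have the same value expression. New values can then appear only at positions of the pattern. Each of them is a sum of at most $\rho$ numbers, which are charges or values of counted subterms of $s'$. This proves the bound.

Let $U$ be the set of terms of value $0$ whose spread lies in $[w+1,w']$. It is effectively recognizable, since an automaton needs to record only values in $[-w',w']$. Let $k$ be given by Lemma 5.4 for width $w'$. We claim that $\mathcal R\notin\mathsf{SBT}(w)$ if and only if $U$ meets $(\to^*_k)[T^\pm]$. This last condition is decidable by Theorem 4.1.

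The "if" direction is clear. For the converse, take a shortest derivation $D'$ of $\mathcal R^\pm$ that leads into $T^\pm$ from a term of value $0$ and spread greater than $w$. Let $n$ be its length.

By (3), minimality and the bound above, every term of value $0$ that reaches $T^\pm$ in at most $n$ steps has spread at most $w'$. So $D'$ starts in $U$. By Lemma 5.2, the image of $D'$ has width at most $w'$. By Lemma 5.4, $D'^\circ$ is $\mathsf{bt}(k)$. ∎

## 7 Perspectives

1. Theorem 4.1 covers all left-linear systems, but the converse is proved only for linear systems without variable left-hand sides. A duplicating rule also duplicates charges, so the general case needs another invariant.
2. The equivalent conditions of Theorem 6.2 are semi-decidable, by Proposition 6.3. We do not know whether they are decidable.
3. We have not determined the exact complexity of the construction of Section 4 as a function of $k$.
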